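# A short proof that closed path polyominoes are of Kőnig type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinu and Navarra proved that the ideal of a closed path polyomino is of Kőnig type. We replace their case analysis by one projection rule and one explicit weight vector. We also give a short proof of their application, the description of the canonical module of a rectangular closed path.

## 1. Introduction

A *cell* is a closed unit square with corners in $\mathbb Z^2$. For a cell or a finite set of cells $P$, let $V(P)$ be its set of vertices. Fix a field $K$ and put $S=K[x_v: v\in V(P)]$. We usually write $v$ for the variable $x_v$.

An *inner rectangle* is a rectangle that is a union of cells of $P$. Its *minor* is $ab-cd$, where $a,b$ are its lower left and upper right corners and $c,d$ are the other two. These inner minors generate Qureshi's *polyomino ideal* $I_P$ [Q].

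A *closed path* [CN] consists of $n\ge 6$ distinct cells $A_i$, indexed modulo $n$, such that $A_i$ and $A_{i+1}$ share an edge and

$$A_i\cap A_j=\emptyset\quad\text{unless } j-i\equiv 0,\pm1,\pm2 \pmod n. \tag{1}$$

A graded ideal of height $h$ is of *Kőnig type* [HHM1] if some $h$ members of a minimal homogeneous generating set have initial monomials that form a regular sequence, for some monomial order.

**Theorem A** (Dinu–Navarra [DN, Theorem 4.8 and Corollary 3.6]). *Let $P$ be a closed path with $n$ cells. Then $I_P$ has height $n$ and is of Kőnig type, with respect to $n$ of its inner minors.*

### Previous work

Herzog and Hibi [HH] began the study of Kőnig type polyominoes. They treated simple thin polyominoes, in an argument completed by Koley, Kotal and Veer [KKV], and one example of a closed path.

The proof of Theorem A in [DN] has two parts.

1. The height is computed from the facets of an initial complex. This uses earlier results on Gröbner bases, Hilbert series and zig-zag walks of closed paths.
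2. The minors and the order are built by a labelling algorithm. It uses a table of ten local configurations, up to symmetry, and five starting cases, each with its own closing cases.

The first part can already be shortened. Another proof of the height formula is in [CNV, Proposition 4.10]. Moreover, only the bound $\operatorname{ht} I_P\le n$ is needed, and this holds for every collection of $n$ cells [HHM2, Theorem 3.1]; see also [HH, Theorem 5.1].

I know of no earlier replacement for the second part. Navarra [N] uses the same table and case division, and [KKV] cites the theorem from [DN]. So the simplest previous proof known to me is the general height bound together with the labelling algorithm.

### What is new

The theorems here are known, and the contribution is their proofs. In Section 2 we choose the minors by projecting a vertex forward from cell to cell. This process closes up automatically at a turn, and a single weight vector then selects all the initial terms. The table and the starting and closing cases all disappear.

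Minors of cells and dominoes were already used in [HH, DN], and Step 5 below is the localization argument of [HH, HHM2], included in full. Beyond the definitions we use only Krull's height theorem and the equality $\operatorname{ht} I=\operatorname{ht}\operatorname{in}(I)$.

Section 3 reproves the canonical module theorem of [DN]. It is not needed for Theorem A.

## 2. Proof of Theorem A

**Step 1: the fronts.** Call $F_i=V(A_i)\setminus V(A_{i-1})$ the *front* of $A_i$. It is the pair of endpoints of the edge opposite the one through which the path enters $A_i$. We identify it with that edge.

The fronts are pairwise disjoint. Indeed, $F_{i+1}$ misses $A_i$ by definition. So does $F_{i+2}$, because two distinct neighbours of $A_{i+1}$ can meet only at a vertex of $A_{i+1}$. Cells further apart are disjoint by (1).

**Step 2: where to start.** A closed path cannot lie in one row. Take a maximal run $A_j,\dots,A_k$ of consecutive cells in its highest row. Then $A_{j-1}$ is directly below $A_j$, and $A_{k+1}$ is directly below $A_k$. These two lower cells would coincide if $k=j$, and would violate (1) if $k=j+1$. So the run has at least three cells. Shifting the indices, we may assume that

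$$A_{n-2},A_{n-1},A_n \text{ lie in one row, and } A_1 \text{ is directly below } A_n. \tag{2}$$

**Step 3: the minors.** Let $u$ be any vertex of $A_i$. There is a rectangle with corner $u$ and side $F_{i+1}$, namely $A_{i+1}$ or $A_i\cup A_{i+1}$, and it is inner. In particular, the orthogonal projection of $u$ onto the line through $F_{i+1}$ is one of the two vertices of $F_{i+1}$.

By (2), $F_n$ is perpendicular to $F_1$, so both vertices of $F_n$ project to the same vertex $u_1\in F_1$. For $i=1,\dots,n-1$, let $u_{i+1}\in F_{i+1}$ be the projection of $u_i$. Since $u_n\in F_n$, it projects to $u_1$, so the rule holds for all $i$ modulo $n$.

Write $F_i=\{u_i,v_i\}$. The rectangle with corner $u_i$ and side $F_{i+1}$ has, up to sign, the minor

$$f_i=u_iv_{i+1}-u_{i+1}w_i\qquad(i=1,\dots,n),$$

where $w_i$ is its fourth corner. By Step 1, the $n$ monomials $u_iv_{i+1}$ are pairwise coprime.

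We need to identify only one of the $w_i$. By (2), $F_1$ is horizontal, so $w_n$ is the other end of the horizontal edge of $A_n$ at $u_n$. Also by (2), $F_{n-1}$ and $F_n$ are the two vertical edges of $A_n$, so this other end is $u_{n-1}$. Hence

$$f_n=u_nv_1-u_1u_{n-1}.$$

**Step 4: the order.** Give $u_i$ the weight $n-i$ for $1\le i\le n$, and give every other variable the weight $n+1$. Order monomials by total weight, breaking ties by any monomial order.

For $i<n$, the variable $u_i$ is heavier than $u_{i+1}$, and $v_{i+1}$ is at least as heavy as $w_i$. In $f_n$, the term $u_nv_1$ has weight $n+1$, while $u_1u_{n-1}$ has weight $n$. Therefore

$$\operatorname{in}(f_i)=u_iv_{i+1}\qquad\text{for all } i.$$

These pairwise coprime monomials form a regular sequence, so $\operatorname{ht} I_P=\operatorname{ht}\operatorname{in}(I_P)\ge n$.

The $f_i$ are linearly independent, since their initial terms differ. As $I_P$ is generated by quadrics, they are part of a minimal homogeneous generating set.

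**Step 5: the height.** Let $T$ be the localization of $S$ at the product of all variables. For an inner rectangle $R$ with minor $ab-cd$, put $\rho(R)=ab/(cd)$. In $T$ the minor is a unit times $\rho(R)-1$.

When a rectangle is cut into two, its $\rho$ is the product of theirs. Thus $\rho(R)=\prod_{A_i\subseteq R}\rho(A_i)$, and

$$I_PT=\bigl(\rho(A_1)-1,\dots,\rho(A_n)-1\bigr).$$

This ideal is proper, since it vanishes when all variables equal $1$. Krull's theorem gives $\operatorname{ht} I_P\le\operatorname{ht} I_PT\le n$.

So $\operatorname{ht} I_P=n$, and $I_P$ is of Kőnig type with respect to $f_1,\dots,f_n$. $\blacksquare$

**Example.** For the ring of eight cells, traversed counterclockwise with $A_8$ at the top left, the sixteen vertices are labelled

$$\begin{matrix}u_8&u_7&v_6&u_6\\ v_8&v_7&v_5&u_5\\ u_1&v_1&v_3&v_4\\ u_2&v_2&u_3&u_4\end{matrix}$$

Here $f_1=u_1v_2-u_2v_1$, $f_2=u_2v_3-u_3u_1$, and so on around to $f_8=u_8v_1-u_1u_7$.

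**Remark 1 (dimension).** Every vertex lies in some cell but not in all of them, so it lies in some front. Hence $|V(P)|=2n$ and $\dim S/I_P=n$, as in [DN].

**Remark 2 (a lexicographic order).** The order in [DN] is lexicographic. The theorem does not require this, but the same minors allow it.

Draw an arrow $v_{i+1}\to w_i$ for each $i$. Call $v_j$ *good* if following arrows from it leads to some $u_k$. List the variables from largest to smallest: first the good $v_j$, by decreasing number of arrows needed; then $u_1,\dots,u_n$; then the rest.

If $v_{i+1}$ is good, it exceeds $u_{i+1}$ and $w_i$. Otherwise $i\ne n$ and $w_i$ is in the last group, so $u_i$ exceeds $u_{i+1}$ and $w_i$. In both cases the lexicographic initial term of $f_i$ is $u_iv_{i+1}$.

## 3. The canonical module of a circle

Let $p,q\ge4$. The *circle* $P$ consists of the cells of $[1,p]\times[1,q]$ that are not contained in $[2,p-1]\times[2,q-1]$. Traverse it counterclockwise. Dinu and Navarra attach two ideals to it, which they call $J(P)$ and $K(P)$ and we call $J$ and $L$.

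- The ideal $J$ has one generator for each cell. It is the minor of that cell, unless the preceding cell is a corner cell, in which case it is the minor of the union of the two.
- The ideal $L$ is generated by the monomials $x_{(p,1)}x_{(p-1,q-1)}x_{(1,q)}x_{(2,2)}\prod_{v\in W}x_v$. Here $W$ consists of one endpoint of each edge shared by two non-corner cells, and no two points of $W$ are the lower left and upper right corners of an inner rectangle.

**Theorem B** ([DN, Theorem 5.4 and Corollary 5.17]). *The canonical module of $S/I_P$ is isomorphic to $(J+L)/J$. The ring $S/I_P$ is level, of Cohen–Macaulay type $(p-3)^2(q-3)^2$.*

The proof in [DN] uses linkage and a classification of all minimal primes of $J$. We use instead the classical theorem of Hochster, Danilov and Stanley [BH, Theorem 6.3.5]:

> If $C\subset\mathbb R^N$ is a full-dimensional pointed rational polyhedral cone, then $K[C\cap\mathbb Z^N]$ is Cohen–Macaulay. Its graded canonical module is the ideal spanned by the monomials with exponents in the interior of $C$.

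*Proof.* Number the bottom, right, top and left strips of $P$ by $s=1,2,3,4$, modulo $4$. List the vertices of strip $s$ counterclockwise, with those on side $s$ of the big rectangle in the top row:

$$X_s=\begin{pmatrix}a_{s-1}&b_{s-1}&g_{s1}&\cdots&g_{sr_s}&c_s&a_s\\ c_{s-1}&d_{s-1}&h_{s1}&\cdots&h_{sr_s}&d_s&b_s\end{pmatrix}.$$

Here $r_1=r_3=p-4$ and $r_2=r_4=q-4$. The corner cell common to strips $s$ and $s+1$ has vertices $a_s,b_s,c_s,d_s$, with $a_s$ outermost and $d_s$ innermost. In this notation the three ideals are as follows.

- $I_P$ is generated by the $2$-minors of the four $X_s$, since every inner rectangle lies in a strip.
- $J$ is generated by the minors of adjacent columns of the four matrices $X_s'$, where $X_s'$ is $X_s$ without its second column.
- The generators of $L$ are $a_1d_2a_3d_4$ times one entry from each middle column $(g_{sj},h_{sj})$. The condition on $W$ says that upper endpoints lie to the left of lower ones in a horizontal strip, and right endpoints lie below left ones in a vertical strip. So in strip $s$ there is exactly one choice for each number $0,\dots,r_s$ of factors $h_{sj}$.

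**(i) A monomial parametrization.** It is known that $I_P$ is toric [CN]. We give a direct proof in convenient coordinates. Define $\varphi:S\to K[y_s,z_{sj},t_s]$ by

$$a_s\mapsto y_s,\quad b_s\mapsto y_st_s,\quad c_s\mapsto y_st_{s+1},\quad d_s\mapsto y_st_st_{s+1},\quad g_{sj}\mapsto z_{sj},\quad h_{sj}\mapsto z_{sj}t_s.$$

Under $\varphi$ the bottom row of $X_s$ becomes $t_s$ times the top row, so $I_P\subseteq\ker\varphi$.

For the converse, view each variable as a letter $y_s$ or $z_{sj}$ carrying an arbitrary subset of its permitted $t$'s. The columns of $X_s$ are exactly the pairs of variables that differ only by $t_s$. So, modulo $I_P$, we may move $t_s$ from one factor of a monomial to any other factor that permits it and lacks it. Two monomials with the same image have the same letters and the same number of each $t_s$, so such moves connect them. Their differences span $\ker\varphi$, and hence $I_P=\ker\varphi$.

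Thus $S/I_P\cong\varphi(S)$, which is spanned by the monomials $y^\alpha z^\beta t^k$ with

$$\alpha_s\ge0,\qquad\beta_{sj}\ge0,\qquad 0\le k_s\le D_s:=\alpha_{s-1}+\alpha_s+\sum_j\beta_{sj}. \tag{3}$$

**(ii) The canonical module is $\varphi(L)$.** The inequalities (3) define a full-dimensional pointed cone. So $S/I_P$ is Cohen–Macaulay, and its canonical module $\omega$ is spanned by the monomials for which all the inequalities are strict. Among these are

$$\prod_s y_s\prod_{s,j}z_{sj}\prod_s t_s^{\ell_s},\qquad 1\le \ell_s\le r_s+1. \tag{4}$$

They generate $\omega$. Indeed, divide a monomial $y^\alpha z^\beta t^k\in\omega$ by (4) with $\ell_s=\min(k_s,r_s+1)$. This lowers $D_s$ by $r_s+2$, and $0\le k_s-\ell_s\le D_s-r_s-2$. So the quotient satisfies (3).

The monomials (4) are distinct and have the same degree in $S/I_P$, so they generate $\omega$ minimally. Hence the ring is level of type

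$$\prod_s(r_s+1)=(p-3)^2(q-3)^2.$$

Since $\varphi(a_1d_2a_3d_4)=\prod_s y_st_s$, the monomials (4) are exactly the images of the generators of $L$. So $\omega=\varphi(L)$.

**(iii) The surjection $(J+L)/J\to\varphi(L)$ is injective.** Run Step 3 of Section 2 counterclockwise, with $A_n$ the top left cell. The fronts are the columns of the $X_s$ from the third on, and the $u_i$ are their top entries. Thus $J=(f_1,\dots,f_n)$. The initial terms of the $f_i$ are squarefree and pairwise coprime. So the $f_i$ form a Gröbner basis with squarefree initial ideal, and $J$ is radical.

We claim that $LI_P\subseteq J$. As $J$ is radical, it suffices to show that a prime $Q\supseteq J$ with $L\not\subseteq Q$ contains $I_P$. Work in the fraction field of $S/Q$. Some generator of $L$ is nonzero there, so $a_1,d_2,a_3,d_4$ and all middle columns are nonzero. We use the following observation.

> If the columns $(a_{s-1},c_{s-1})$ and $(c_s,d_s)$ are nonzero, then $X_s$ has rank one.

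Indeed, all columns of $X_s'$ except possibly the last are then nonzero, and adjacent columns are dependent. So all are multiples of the first. The deleted column is one too, because $a_{s-1}d_{s-1}-b_{s-1}c_{s-1}\in J$.

For $s=2,4$ we have $a_{s-1}d_s\ne0$. So $X_s$ has rank one, and therefore $c_{s-1}c_s=a_{s-1}d_s\neq0$. All four $c_s$ are thus nonzero, and the observation applies to every $s$. Hence $I_P\subseteq Q$, which proves the claim.

Finally, if $f\in(J+L)\cap I_P$, then $f^2\in(J+L)I_P\subseteq J$, so $f\in J$. Therefore $(J+L)/J\cong\varphi(L)=\omega$. $\blacksquare$

## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CN] C. Cisto and F. Navarra, *Primality of closed path polyominoes*, arXiv:2006.13935.

[CNV] C. Cisto, F. Navarra and D. Veer, *Polyocollection ideals and primary decomposition of polyomino ideals*, arXiv:2302.08337.

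[DN] R. Dinu and F. Navarra, *Non-simple polyominoes of Kőnig type and their canonical module*, arXiv:2210.12665.

[HH] J. Herzog and T. Hibi, *Finite distributive lattices, polyominoes and ideals of König type*, arXiv:2202.09643.

[HHM1] J. Herzog, T. Hibi and S. Moradi, *Graded ideals of König type*, Trans. Amer. Math. Soc. 375 (2022).

[HHM2] J. Herzog, T. Hibi and S. Moradi, *Binomial ideals attached to finite collections of cells*, arXiv:2205.06715.

[KKV] M. Koley, N. Kotal and D. Veer, *Polyominoes and Knutson ideals*, arXiv:2411.16364.

[N] F. Navarra, *Shellable flag simplicial complexes of non-simple polyominoes*, arXiv:2408.12367.

[Q] A. A. Qureshi, *Ideals generated by 2-minors, collections of cells and stack polyominoes*, J. Algebra 357 (2012); arXiv:1203.0407.
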